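# Force networks in a frictionless granular pile of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 30° pile of identical frictionless discs on a smooth floor, held by two corner stones, which Oron and Herrmann solved exactly for up to six layers. We prove that its force network has a thermodynamic limit at every scaled displacement of the stones. The limit has two arched flanks, given in closed form, and a core that minimizes an explicit elastic energy. With fixed stones the thrust is $1/(8\sqrt3)$ of the total weight, for any power-law contact, and for linear contacts the pressure has a macroscopic depression at each shoulder. Pushing the stones has no effect on the limit up to a first threshold, and arches the whole pile at a second one. We also give the exact displacement for complete arching at every size $N\ge4$.

## I. Introduction

How a heap of grains passes its weight to the ground is a basic problem of granular statics. The pressure can have a minimum, or dip, below the apex [1]. Continuum theories obtain a dip by postulating arches [2] or fixed principal axes (FPA) of the stress [3]. Equilibrium and yield conditions admit many stress fields [4], so one would like to see a microscopic model select one.

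The simplest models place frictionless discs on a triangular lattice. If the horizontal forces are omitted or prescribed, the others follow by summation [5,6]. With unilateral elastic contacts one must also find which contacts are open. Luding [7] did so by molecular dynamics for 30° piles of up to 34 layers. On a smooth floor he saw three zones of different structure and an irregular pressure at the shoulders.

Oron and Herrmann [8] solved this pile, which they call *NT30*, by symbolic computation for up to six layers. In the six-layer pile, pulling the corner stones apart changes nothing. Pushing them causes 23 rearrangements, during which two depressions travel inward and form the dip. The uniqueness question raised in [8] was answered by Roux's convexity argument [9]. The later studies of such piles known to us rely on numerical solution [10,11] or treat a pyramid with uniform base pressure [12]. We know of no solution of *NT30* at general size, and no proof that its large-size limit exists.

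Here we determine that limit for all displacements of the stones, and solve the strongly pushed pile at every size. The bottom row turns out to dominate the energy. It selects a state of least thrust, familiar from masonry [13], and the elasticity of the bulk acts only at the next order. The proof is a two-term variational expansion in the sense of [14]. Continuum stresses are transferred to the lattice in the manner of the lumped stress method [15].

Section II defines the model, and Sec. III gives two reference networks. Section IV carries out the limit. The results are in Sec. V and are discussed in Sec. VI.

## II. The model

The pile has $N=n+1$ layers of discs of radius $R$ and weight $w$. Contacts are unilateral springs of compliance $\tau$. The floor has compliance $\lambda\tau$, with $\lambda\ge0$. As in [8], the equations are linearized in the displacements, so $\tau\to0$ is taken before $n\to\infty$.

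Forces are measured in units of $w/\sqrt3$ and displacements in units of $\tau w/\sqrt3$. Each corner stone is moved inward by $\delta$. For $R=w=1$, the parameter of [8] is $q=-\delta/\sqrt3$.

The discs are labelled $(X,y)$, with $0\le y\le n$, $|X|\le3y$ and $X\equiv y \pmod 2$. The height is $z=n-y$, and discs with $z\ge1$ are called *upper* discs.

An upper disc presses on $(X+1,y+1)$ with force $u(X,y)$ and on $(X-1,y+1)$ with force $v(X,y)$. The horizontal contact with midpoint $X$ carries $f(X,y)$ in an upper row and $h(X)$ in the bottom row. Forces at nonexistent contacts are zero. Equilibrium of an upper disc reads

$$u(X,y)-u(X-1,y-1)=1+\Delta f,\qquad v(X,y)-v(X+1,y-1)=1-\Delta f, \tag{1}$$

where $\Delta f=f(X-1,y)-f(X+1,y)$.

The bottom disc at $X$ receives $U(X)=u(X-1,n-1)$ and $V(X)=v(X+1,n-1)$. Its equilibrium gives the floor reaction $p$ and the horizontal forces:

$$p=\sqrt3\Big(1+\frac{U+V}2\Big),\qquad h(X)=H-D(X),\qquad D(X)=\frac12\sum_{X'>X}(U-V)(X'). \tag{2}$$

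Here $H$ is the thrust on either stone. It is the same on both, since (1) implies $\sum(U-V)=0$.

A network is *admissible* if it satisfies (1) and (2) and all its forces are nonnegative. The physical network minimizes

$$E=E_b+\tfrac12\sum h^2-2\delta H,\qquad E_b=\tfrac12\sum(u^2+v^2+f^2)+\tfrac\lambda2\sum p^2 \tag{3}$$

over admissible networks [9]. Indeed, the multipliers of the equilibrium equations are the displacements, and the Kuhn–Tucker conditions say that each force is the positive part of its overlap. The energy is strictly convex and coercive, so the minimizer is unique and mirror symmetric.

## III. The reference configurations

We use two solutions of (1).

- The *diamond network* has $f=0$ [5,6]. We write $D_0$ for its function $D$, and put $H_0=\max D_0$.
- The *arched network* is a lattice form of the arches of [2]. It is symmetric, with $v=0$ for $X\ge1$, and for $X\ge0$
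$$u=\min(2X+1,\,3y-X+2),\qquad f=\tfrac12(3y+1-X). \tag{4}$$
We write $D_A$ for its function $D$.

These two networks bound the others. Put $L_\pm(X)=\sum_{z=1}^nf(X\pm z,n-z)$.

**Lemma 1.** *Every admissible network satisfies*
$$D=D_0+\tfrac12(L_-+L_+),\qquad\text{and hence}\qquad H\ge H_0. \tag{5}$$
*For $X>n$, and for all $X\ge0$ if the network is symmetric,*
$$D_A(X)-D(X)=\sum_{X'>X}V(X')+\frac12\sum_{X'\ge1,\ X'+z=X+1}v(X',y)\ \ge0. \tag{6}$$

*Proof.* Summing (1) along diagonals gives
$$U(X)=U_0(X)+L_-(X-1)-L_-(X+1),\qquad V(X)=V_0(X)-L_+(X-1)+L_+(X+1), \tag{7}$$
where $U_0,V_0$ belong to the diamond network. Inserting this in (2) gives (5), and $h\ge0$ gives $H\ge H_0$.

For (6), let $B$ be the set of upper discs with $|X'|+z>X$. No diagonal contact enters $B$ from above. Add the two equations (1) and sum over $B$. By symmetry,
$$|B|=\sum_{X'>X}(U+V)+\sum v=2D(X)+2\sum_{X'>X}V+\sum v,$$
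where $\sum v$ is the last sum in (6). For the arched network this reads $|B|=2D_A(X)$. When $X>n$, the two halves of $B$ are disjoint, and summing over one half needs no symmetry. ∎

Counting discs on diagonals gives $D_A=n^2d_A(X/n)+O(n)$ and $D_0=n^2d_0(X/n)+O(n)$, where

$$d_A(x)=\begin{cases}(3-x^2)/4,&|x|\le1,\\ (3-|x|)_+^2/8,&|x|\ge1,\end{cases}\qquad d_0=\tfrac14d_A .$$

Thus $H_0=\frac3{16}n^2+O(n)$. For $|X|\le n$ we have $U_0-V_0=X/2+O(1)$, so
$$D_0(X)\le H_0-X^2/16+O(|X|+1). \tag{8}$$

## IV. The method used

### A. Notations

Fix a real $\kappa$ and take $\delta=\kappa n^3$. Let $\Theta$ be the least number $\Theta\ge3/16$ with $\int_0^3(\Theta-d_A)_+\,dx\ge2\kappa$. Define the *front* $x_0\ge0$ by $d_A(x_0)=\min(\Theta,3/4)$, and put $\bar d=\min(\Theta,d_A)$. Table I lists the values. The thresholds are
$$\kappa_1=\sqrt6/32,\qquad \kappa_2=5/8,$$
and for $\kappa\le\kappa_1$ the front is at $x_c=3-\sqrt{3/2}$.

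In the scaled coordinates $x=X/n$, $t=y/n$, the pile is $\Omega=\{0<t<1,\ |x|<3t\}$ and the height is $z=1-t$. The *flanks* are the part with $|x|+z>x_0$. The rest is the *core*.

A *balanced field* is a nonnegative, mirror-symmetric triple $\sigma=(u,v,f)\in L^2$ that vanishes outside $\Omega$ and satisfies, in distributions on $t<1$,
$$(\partial_t+\partial_x)u=1_\Omega-2\partial_xf,\qquad(\partial_t-\partial_x)v=1_\Omega+2\partial_xf. \tag{9}$$

The diamond field has $f=0$ and $u=u_0=\min\big(\frac{3t-x}2,\frac{3t+x}4\big)$. The arched field $\sigma_A$ has, for $x>0$,
$$u=\min(2x,3t-x),\qquad v=0,\qquad f=\tfrac12(3t-x).$$

For any balanced field put
$$\Phi(x,t)=\int_0^tf(x-r,t-r)\,dr,\qquad F=\Phi(\cdot,1),\qquad d(x)=d_0(x)+\tfrac12[F(x)+F(-x)].$$
Then $u=u_0-2\partial_x\Phi$, and $d'=-\frac14(u-v)|_{t=1}$.

Let $K$ be the closed convex set of balanced fields that equal $\sigma_A$ on the flanks and have $d=\bar d$. Let
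$$J(\sigma)=\tfrac14\int(u^2+v^2+f^2).$$

Each contact is the common edge of two lattice triangles, which form a rhombus of area 2 in the $(X,y)$ plane. Let $\sigma_n$ be the scaled field that equals $1/n$ times the physical force $u$, $v$ or $f$ on the corresponding rhombus. We shall show that $\sigma_n$ converges to the minimizer of $J$ on $K$.

### B. Resolution steps

**1. Splitting the energy.** Let $\bar H$ be the least number $\bar H\ge H_0$ for which $\bar h=(\bar H-D_A)_+$ has $\mu:=\sum\bar h-2\delta\ge0$. Then $\mu=0$ unless $\bar H=H_0$. Also $\bar H=\Theta n^2+O(n)$. We have $\mu=O(n^2)$ if $\kappa\ge\kappa_1$, and $\mu=O(n^3)$ in all cases.

Expanding $h^2$ about $\bar h$ gives exactly $E=\frac12\sum\bar h^2-2\delta\bar H+\mathcal R$, with
$$\mathcal R=E_b+\tfrac12\sum(h-\bar h)^2+\sum\bar h\,(D_A-D)+\mu(H-\bar H). \tag{10}$$
The physical network minimizes $\mathcal R$. By Lemma 1, all four terms are nonnegative for symmetric admissible networks.

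**2. A field with a prescribed front.** For $0<b<3$ take
$$f^b=\tfrac12\big[\min(3t-|x|,\ |x|-z+3-2b)\big]_+ .$$
Since $|2\partial_xf^b|\le1$, integrating (9) gives a bounded, piecewise linear, balanced field $\sigma^b$. It equals $\sigma_A$ where $|x|+z>b$. We claim that
$$d^b=d_0\ \text{ for }0\le x\le 2b-3,\qquad d^b\le d_A(b)\ \text{ for }x\ge(2b-3)_+ . \tag{11}$$

In the first range, $f^b$ vanishes on both diagonals through $(x,1)$. Now let $(2b-3)_+<x<b$. On the diagonal rising to the right, the source of $v$ is 2 up to height $(b-x)/2$ and zero afterwards. Thus $v(x,1)=b-x$. On the diagonal rising to the left there are two cases.

- If $x>3-2b$, the source of $u$ is zero up to height $(x+3-2b)/2$. It is then 1 up to the surface, whose height is at most $(3-x)/2$.
- If $x<3-2b$, the source is 2 for $x<z<(b+x)/2$ and zero elsewhere.

In both cases $u(x,1)\le b-x$. So $d^b$ is nondecreasing on this interval. Beyond $b$ it equals $d_A$, which proves (11).

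**3. $K$ contains a bounded field.** If $x_0=0$, take $\sigma_A$. Otherwise start from $\sigma^b$ with $b=x_0$, which has $d^b\le\bar d$ by (11). We remove the deficit with a horizontal strut along the base.

Put $P=(u+v)/2$, $S=(u-v)/2$ and $Q=P+2f$. Then (9) becomes
$$\partial_tP+\partial_xS=1_\Omega,\qquad \partial_tS+\partial_xQ=0 .$$
The function $\psi=\int_0^tQ\,dt$ satisfies $\partial_x\psi=-S$ and $\psi(x,1)=2d(x)$.

For a large constant $M$ and $|x|\le x_0$, define $T(x)\le1$ by $\psi^b(x,T)+M(1-T)=2\Theta$. Then $T(\pm x_0)=1$ and $T'=-S^b/(M-Q^b)$. Take $M$ so large that $|T'|<1/3$. The layer $t>T(x)$ then lies in the core. Its edge crosses the discontinuity lines of $\sigma^b$, which are diagonals, transversally.

In the layer, replace the field by
$$S=0,\qquad Q=M,\qquad P=\Big[P^b+\frac{(S^b)^2}{M-Q^b}\Big](x,T(x))+t-T(x).$$
The tractions $P-T'S$ and $S-T'Q$ are continuous across the edge, so (9) holds. For large $M$ we have $0\le P\le M$, so $u,v,f\ge0$. Finally $\psi(x,1)=2\Theta$ on the core, so the new field is in $K$.

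**4. From a field to a network.** Let $\sigma\in K$, $m=n-1$ and $\tilde\sigma(X,y)=m\,\sigma(X/m,(y-1)/m)$. Every lattice triangle that overlaps the support of $\tilde\sigma$ has all three vertices in the pile. Give each $u$, $v$ or $f$ contact the mean of the corresponding component of $\tilde\sigma$ over its rhombus. Call these the *sampled* forces.

Test (9) against the piecewise linear function that is 1 at one upper disc and 0 at all other sites. Its derivative along a lattice direction is constant and of opposite signs on the two rhombi of that direction at the disc, and zero elsewhere. We obtain (1) with the weight 1 replaced by some $\omega\in[0,1]$, where $\omega=1$ for $|X|\le3y-7$.

Carry the missing weight with the horizontal forces
$$g(X,y)=\sum_{X'>|X|}\big(1-\omega(X',y)\big)\le4 .$$
The accompanying diagonal forces are nonnegative and $O(1)$, with $v=0$ for $X\ge1$. Adding them to the sampled forces gives a symmetric nonnegative solution of (1).

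The integral of $|\tilde\sigma|^2$ over the strip $n-1<y<n$ is $o(n^4)$. This controls the floor energy, and Jensen's inequality gives
$$E_b\le n^4J(\sigma)+o(n^4). \tag{12}$$

The rhombi in $L_\pm(X)$ tile a diagonal strip of width 2, apart from the triangle with vertices $(X\pm1,n)$ and $(X,n-1)$. Let $e(X)\ge0$ be half the integral of $\tilde f$ over that triangle. Then $\sum e^2=o(n^4)$. The sampled forces contribute
$$m^2\langle\bar d-d_0\rangle_X-e(X) \tag{13}$$
to $D-D_0$ in (5), where $\langle\cdot\rangle_X$ is the mean over $[(X-1)/m,(X+1)/m]$. The forces $g$ contribute $O(n)$. Hence
$$D(X)=n^2\bar d(X/n)-e(X)+O(n). \tag{14}$$

**5. Upper bound for $\kappa\ge\kappa_1$.** Complete this network with $H=\max(\bar H,\max D)=\bar H+O(n)$. It is then admissible, and $h-\bar h=e+O(n)$. So the second and fourth terms of (10) are $o(n^4)$.

For the third term, consider discs with $X'+z\ge mx_0+2$. Because $\sigma=\sigma_A$ on the flanks, their force $v$ is zero if $X'\ge2$ and $O(1)$ if $X'=1$. By (6), $D_A-D=O(1)$ for $|X|\ge mx_0+1$. On the other hand $\bar h=0$ for $|X|\le nx_0-O(1)$. The $O(1)$ contacts in between contribute $O(n^2)\cdot o(n^2)$, by (14). Therefore
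$$\limsup_{n\to\infty}n^{-4}\min\mathcal R\le J(\sigma)\qquad\text{for every }\sigma\in K. \tag{15}$$

**6. Upper bound for $\kappa<\kappa_1$.** Now $\bar H=H_0$ and $\mu$ is of order $n^3$, so an error $O(n)$ in $H$ is too large. Fix $0<\varepsilon<1$. Put $b=x_c+\varepsilon$ and $\theta=A/(\varepsilon n)$, where $A\ge32$ is a constant chosen below. No $O(\cdot)$ in this step depends on $\varepsilon$.

Let $\chi$ be the function of $|X|-z$ that is 0 below $n/4$, 1 above $n/2$, and linear in between. Use the horizontal forces
$$f=(1-\theta)(f^{\rm sampled}+\chi g)+\theta f_n^b,\qquad f_n^b=\tfrac12\big[\min(3y+1-|X|,\ |X|-z+(3-2b)n)\big]_+ .$$
By (1), the diagonal forces are $1-\theta$ times the sampled ones, plus remainders with increments
$$(1-\theta)\big(1-\omega\pm\Delta(\chi g)\big)+\theta\big(1\pm\Delta f_n^b\big).$$

These increments are nonnegative. Indeed $|\Delta f_n^b|\le1$ everywhere, and $|\Delta(\chi g)|\le1-\omega$ where $\chi$ is constant. Where $\chi$ varies, $|\Delta(\chi g)|\le1-\omega+32/n$. There $f^b_n=0$, because $2b-3>0.55$, so the term $\theta\ge32/n$ covers the excess. The remainders are $O(1/\varepsilon)$, so (12) persists.

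For $|X|\le n/4$, neither $\chi g$ nor $f_n^b$ contributes to (5), and $\bar d-d_0=x^2/16$. By (13) and (8),
$$D\le H_0+O(|X|+1)-\theta X^2/16\le H_0+O(\varepsilon n).$$
For $|X|>n/4$, (11) gives $d^b\le3/16-\varepsilon/256$. Thus
$$D\le n^2\big[(1-\theta)\bar d+\theta d^b\big]+O(n)\le H_0+Cn-An/256,$$
with $C$ independent of $A$. We choose $A\ge256C$. Then $H=\max(H_0,\max D)=H_0+O(\varepsilon n)$, and the fourth term of (10) is $O(\varepsilon n^4)$.

The second term is $o(n^4)$, since $h-\bar h=(1-\theta)e+O(n/\varepsilon)$.

In the flanks $\chi=1$, so on the right flank $v$ comes only from the $\theta$ term. It is $O(\theta n)$, and it vanishes for $X'+z\ge bn+2$. By (6), $D_A-D$ is $O(n/\varepsilon)$ for $|X|\ge mx_c+1$ and zero for $|X|\ge bn+1$. Between these limits there are $O(\varepsilon n)$ contacts, with $\bar h=O(\varepsilon n^2)$. Treating the remaining $O(1)$ contacts as in step 5, the third term is $O(\varepsilon n^4)+o(n^4)$. Letting $\varepsilon\to0$ proves (15) again.

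**7. Passing to the limit.** By steps 3, 5 and 6, each term of (10) is $O(n^4)$ for the physical network. Since $J(\sigma_n)\le n^{-4}E_b$, every subsequence of $\sigma_n$ has a weak limit point $\sigma$ in $L^2$. Summation by parts in (1) shows that $\sigma$ is balanced.

For any $\varepsilon>0$ we have $\bar h\ge c_\varepsilon n^2$ on $|X|\ge(x_0+\varepsilon)n$. The third term of (10), together with (6), shows that the forces $v$ with $X'\ge1$ and $X'+z>(x_0+\varepsilon)n+1$ sum to $O(n^2)$. Hence $v=0$ on the right flank. Equations (9) then give first $f$ and next $u$, so $\sigma=\sigma_A$ on the flanks.

On the contacts with $|X|\ge2n$, $\bar h$ is of order $n^2$ and $H-\bar H=(h-\bar h)-(D_A-D)$. Averaging over these contacts gives $H-\bar H=O(n^{3/2})$. Therefore $D/n^2=(H-h)/n^2\to\bar d$ in $L^2$. By (5), $D/n^2$ also converges weakly to $d$. So $\sigma\in K$.

Along the subsequence,
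$$J(\sigma)\le\liminf J(\sigma_n)\le\limsup J(\sigma_n)\le\min_KJ .$$
Thus $\sigma$ is the unique minimizer of $J$ on $K$. The norms converge, so the convergence is strong.

## V. Results

### A. The force network

Steps 1–7 prove the following.

**Theorem 1.** *Let $\delta=\kappa n^3$ and $\lambda\ge0$. As $n\to\infty$, $\sigma_n$ converges strongly in $L^2$ to the unique minimizer $\sigma_*$ of $J$ on $K$. In particular $\sigma_*=\sigma_A$ on the flanks $|x|+z>x_0$. The thrust is*
$$H=\Theta n^2+O(n^{3/2}),$$
*and $h/n^2\to(\Theta-d_A)_+$ in $L^2$.*

The limit does not depend on $\lambda$, and it is the same for all $\kappa\le\kappa_1$. Pulling the stones, or pushing them less than $\kappa_1n^3$, therefore has no macroscopic effect.

In this range the thrust is $1/(8\sqrt3)$ of the weight $\frac32n^2w$ of the pile. The flanks cover a fraction $1/\sqrt6$ of the base. Between $\kappa_1$ and $\kappa_2$ the two fronts move continuously inward, and at $\kappa_2$ they meet.

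### B. The stress tensor

In the right flank, wherever $x>t$, we have $v=0$ and $u=2f$. The horizontal and vertical normal stresses are proportional to $u/4+f$ and $3u/4$, so they are equal. The principal axes are thus fixed at 45°.

For $\kappa\le1/3$ this FPA region includes the whole of both flanks. For larger $\kappa$ the flanks extend into $|x|<t$, where $u/f$ varies and the axes turn.

### C. The pressure profile

Let $\pi_n$ be the measure with mass $2p(X)/(\sqrt3\,n^2)$ at each point $X/n$. A density $\pi(x)$ corresponds to a load $nw\,\pi(x)$ under one disc.

**Theorem 2.** *The measures $\pi_n$ converge weakly to a measure $\pi$ without atoms, with the following properties.*

*(a) For $|x|>x_0$, its density is $\pi_A(x)=\min\big(|x|,(3-|x|)/2\big)$. For $\kappa<\kappa_2$, the mean pressure under the core is $(3/2-2\Theta)/x_0$. It is below $\pi_A(x_0)$ exactly when $\kappa>(9-5\sqrt3)/4$.*

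*(b) For $\kappa\le\kappa_1$ and $0<x\le1$, the mean pressure on $[0,x]$ differs from $3/4$ by at most $x/8$.*

*(c) For $\kappa\le1/3$ and $(2x_0-3)_+<a<x_0$, the mean pressure on $[a,x_0]$ is at most $\pi_A(x_0)$. The inequality is strict for values of $a$ arbitrarily close to $x_0$.*

*Proof.* Equation (7) and summation by parts give the limit
$$\pi=p_0-F'(x)-F'(-x),\qquad p_0=\tfrac12[u_0(x,1)+u_0(-x,1)],$$
with $F$ taken from $\sigma_*$.

Both $(\partial_t+\partial_x)\Phi=f$ and $2\partial_x\Phi=u_0-u$ are in $L^2$. So $\Phi\in H^1$ and $F\in H^{1/2}$. Since $u\ge0$, $F$ also has bounded variation. A function in $H^{1/2}$ has no jumps, so $F$ is continuous and $\pi$ has no atoms.

(a) The density follows from $\sigma_*=\sigma_A$. Each flank carries mass $2d_A(x_0)=2\Theta$, out of $3/2$ for half the base. For $x_0\le1$ the core mean is $x_0/2<\pi_A(x_0)$. For $x_0=3-s>1$, the required inequality is $s^2-6s+6<0$, that is, $s>3-\sqrt3$. Table I converts this into the stated bound on $\kappa$.

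(b) Here $p_0=3/4$, so $\pi([0,x])=\frac34x-F(x)+F(-x)$. Moreover $F\ge0$ and $F(x)+F(-x)=2(\bar d-d_0)=x^2/8$.

(c) Under the core $d$ is constant, so $u=v$ on the base, and $\pi=u_0(-x,1)-2F'(-x)$. For $\sigma_A$ the same expression equals $v=0$ on $x>0$. Subtract the two and integrate from $a$ to $x_0$. With $\ell=x_0-a$ we obtain, for almost every $a$,
$$\pi([a,x_0])=2\int_0^{\ell/2}(f_A-f)(a+z,1-z)\,dz=\ell\,\frac{3-x_0}2-2\int_0^{\ell/2}f(a+z,1-z)\,dz .$$
This proves the bound.

Suppose equality held for all $a$ near $x_0$. Then $f=0$ in a triangle of the core adjoining the line $x+z=x_0$. The trace of $\Phi$ on that line would be constant from the core side. From the flank side it is strictly increasing in $t$, since $f_A>0$. This contradicts $\Phi\in H^1$. ∎

With fixed stones the pressure is therefore $3/4$ at the centre, in the averaged sense of (b). It falls below $\sqrt{3/8}\approx0.612$ inside $x_c\approx1.775$, and is back at $\sqrt{3/8}$ just outside. Shoulder depressions like those seen in [8] are thus not a finite-size effect. They are attached to the arching fronts, and move inward with them.

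### D. The effect of displacing the corner stones

The second threshold can be found exactly.

**Theorem 3.** *Let $n\ge3$ and $r=\min(n-1,13)$. The upper forces are those of the arched network (4) if and only if $\delta\ge\delta_*$, where*
$$8\delta_*=5n^3+15n^2-18n+3nr(27-r)+72\lambda n+2\lfloor(n+1)^2/4\rfloor .$$
*The floor then carries $w[1+\frac12\min(2|X|-1,\,3n-|X|)]$ at $X\ne0$, and $w$ at $X=0$.*

*Proof.* Equation (4) gives $U(X)=\min(2X-1,3n-X)$ for $X\ge1$, and with it the floor loads. Put $h_c=H-n(3n-1)/4$. Then
$$h(k)=h_c+k(k-1)/4\qquad(0\le k\le n+1),$$
and $h$ increases outward. If the bottom contacts are all closed, then
$$\delta=\tfrac12\sum h=\tfrac{3n}2H-\tfrac14\sum_{X>0}XU(X)=\tfrac{3n}2H-\tfrac{n^3}2+\tfrac14\lfloor(n+1)^2/4\rfloor . \tag{16}$$

It remains to decide when the unloaded contacts can be open. By averaging with their mirror image, the displacements may be taken symmetric. Let $\xi$ be the horizontal displacement, and $a$ the component along the descending $u$ direction. The component along the descending $v$ direction is then $a-\xi$.

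The loaded contacts require $a(X,y)-a(X+1,y+1)=u(X,y)$ for $X\ge0$. In the upper rows they also require
$$-\xi(X,y)=\tfrac18X(6y+2-X)+\tfrac1{16}\big(1-(-1)^X\big). \tag{17}$$
On the floor, $a=\xi/2+\frac34\lambda(U+V)+\text{const}$.

The gap of the $v$ contact issuing from $(X,y)$, with $X\ge1$, is
$$G=a(X-1,y+1)-a(X+1,y+1)-u(X,y)+\xi(X,y)-\xi(X-1,y+1).$$
The arched network is the solution exactly when all these gaps are nonnegative. Follow the two values of $a$ down their diagonals. They reach the floor on either side of the contact $k=X+n-y-1$.

First let $X\le y\le n-2$, so that $2\le k\le n-1$. Each intermediate row contributes $-4$ to the difference of the two values, and the floor contributes $h(k)/2-3\lambda$. With (17),
$$G=\frac12\Big[h_c-\frac{3(n-1)}2-6\lambda-\frac{k(27-k)}4\Big]+\frac{9(X-1)}4+\frac{1+(-1)^X}8 . \tag{18}$$
At $X=1$, $k$ takes all values in $[2,n-1]$ with the parity of $n-1$. The maximum of $k(27-k)$ over these is $r(27-r)$. These gaps are therefore nonnegative exactly when
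$$h_c\ge\tfrac32(n-1)+6\lambda+\tfrac14r(27-r). \tag{19}$$
Only contacts with $h(k)>0$ were used, so (19) is necessary.

Now assume (19). Then $h\ge(3n+1)/2$ throughout the bottom row, so in that row $-\xi$ is at least the right side of (17). For $X\le y=n-1$, it follows that $G$ is at least the right side of (18), which is nonnegative.

For $X\ge y+2$, the intermediate rows and the floor compliance contribute nonnegatively, and $k\ge n+1$. Hence
$$G\ge\frac{h_c}2+\frac{n(n+1)}8+2X-\frac{15y+13}4\ge\frac{n^2-7n+14}8>0 .$$

So (19) is also sufficient. It makes all bottom contacts closed, and (16) turns it into $\delta\ge\delta_*$. ∎

As $n\to\infty$, $\delta_*/n^3\to5/8=\kappa_2$, in agreement with Theorem 1.

For six layers, $\delta_*=577/2+45\lambda$. The last entry $q_{23}$ of the table in [8] corresponds to $\delta=266$. No $\lambda\ge0$ gives this value, but the formula gives it exactly at $\lambda=-1/2$. The floor law is not stated in [8]. The match suggests that the floor spring entered that computation with the opposite sign, although we cannot confirm this.

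### E. Dependence on the contact law

With fixed stones, the thrust and the arching of the flanks do not rely on equal linear springs.

**Theorem 4.** *Let $\delta=0$ and $\gamma>1$. Give a contact that carries a force $\phi$ the complementary energy $c\,\phi^\gamma$, where $c$ varies arbitrarily among contacts between two fixed positive constants. The floor is rigid or obeys the same law. Then $H/n^2\to3/16$, and $h/n^2\to(3/16-d_A)_+$ in $L^\gamma$. The inward diagonal forces in the flanks sum to $o(n^3)$.*

Hertz contacts are the case $\gamma=5/3$.

*Proof.* Here $\bar h=(H_0-D_A)_+$, which for large $n$ is supported in $|X|>n$. Lemma 1 needs no symmetry there. It gives $h\ge\bar h$, and on the support of $\bar h$,
$$h-\bar h=(H-H_0)+(D_A-D)$$
with both terms nonnegative.

Apply steps 4 and 5 to the bounded field of step 3. This gives an admissible network with $h=\bar h+O(n)$ and all other forces $O(n)$. Comparing energies, and using $(h-\bar h)^\gamma\le h^\gamma-\bar h^\gamma$, we find
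$$\sum(h-\bar h)^\gamma=O(n^{2\gamma}+n^{2+\gamma})=o(n^{2\gamma+1}).$$
The three claims follow, the last one by (6). ∎

## VI. Conclusions

The *NT30* pile has a definite thermodynamic limit, selected without any closure hypothesis. The bottom row, whose energy is of order $n^5$, fixes the thrust and the arched flanks. The bulk energy, of order $n^4$, then fixes the core. The list of rearrangements found for six layers becomes the motion of two fronts between the explicit thresholds $\kappa_1$ and $\kappa_2$. At $\kappa_2$ the limiting pressure vanishes below the apex.

The core is characterized uniquely, but not in closed form. For fixed stones we have obtained the central pressure and proved that the shoulder depressions exist. We have not found their depth, nor decided whether the shallow central minimum of small piles persists within the bounds of Theorem 2(b). The tilted lattices of [8] are not treated here.

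## Tables

**Table I.** The front $x_0$ and the scaled thrust $\Theta$ for the displacement $\delta=\kappa n^3$.

| Range of $\kappa$ | $x_0$ | $\Theta$ |
|---|---|---|
| $\kappa\le\sqrt6/32$ | $3-\sqrt{3/2}$ | $3/16$ |
| $\sqrt6/32\le\kappa\le1/3$ | $3-(24\kappa)^{1/3}$ | $\frac12(3\kappa)^{2/3}$ |
| $1/3\le\kappa\le5/8$ | root in $[0,1]$ of $2x_0^3-9x_0^2+15=24\kappa$ | $\frac14(3-x_0^2)$ |
| $\kappa\ge5/8$ | $0$ | $\frac13(2\kappa+1)$ |
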